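\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Least energy maps and first eigenfunctions]{Equivariant maps of least energy and minimal immersions by first eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ros has shown that Hurwitz surfaces, and the next two families of Riemann surfaces with many automorphisms, admit equivariant conformal minimal immersions into spheres by first eigenfunctions. We give a short proof which uses no existence theorem for extremal metrics. The immersion is a map of least energy among the equivariant maps into a fixed sphere.

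For the Klein quartic, a count of zeros at three points shows that the immersion is full in $S^7$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The linear functions of a closed minimal surface $f:(\Sigma,ds^2)\to S^n(1)$ solve $\Delta u+2u=0$, and $f$ is an immersion \emph{by first eigenfunctions} when $\lambda_1(ds^2)=2$. In that case $ds^2$ maximizes $\bar\lambda_1=\lambda_1\cdot\Area$ in its conformal class, Li and Yau \cite{liyau}. Every conformal class has a maximizing metric, possibly with conical points, Petrides \cite{petrides}, but in general this metric comes from a harmonic map which is not conformal. Ros \cite{ros} proved that the most symmetric Riemann surfaces do carry minimal immersions by first eigenfunctions.

\begin{theorem}[Ros]\label{main}
Let $\Sigma$ be a closed Riemann surface of genus $\gamma\geq3$ whose automorphism group $G=\Aut(\Sigma)$ has order $84(\gamma-1)$, $48(\gamma-1)$ or $40(\gamma-1)$. Then $\Sigma$ admits an unbranched, $G$-equivariant, conformal minimal immersion $f:\Sigma\to S^n(1)$ by first eigenfunctions. For the first two orders, the quartic differential $\Omega_2(f)=\langle f_{zz},f_{zz}\rangle dz^4$ is zero.
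\end{theorem}

The proof in \cite{ros}, the only one we know of, starts from a metric that maximizes $\bar\lambda_1$ among the $G$-invariant conformal metrics. The existence and regularity of this metric are due to Karpukhin, Kusner, McGrath and Stern \cite{kkms} and to Vinokurov \cite{vino}, and they contain the analytic difficulty. Even in the simplified form of \cite{vino}, one needs subdifferential calculus to choose a maximizing sequence, multiplicity bounds, strong convergence of the eigenmaps and an analysis of bubbles.

In this paper we replace all of this by the direct method. We minimize the energy among equivariant maps into the unit sphere of $W^N$, where $W$ is the regular representation of $G$ with the constants removed. For large $N$ the minimizer leaves one copy of $W$ unused. Varying it in that direction shows that any eigenfunction with eigenvalue less than $2$ is $G$-invariant, while Courant's theorem shows that a first eigenfunction cannot be invariant. The other tools are H\'elein's regularity theorem, Hersch's balancing lemma and the Gauss--Bonnet formula.

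The individual ideas have precedents. Song \cite{song} obtains minimal surfaces in spheres from equivariant maps of least energy over the thrice-punctured sphere. Karpukhin and Stern \cite{ks} enlarge the target until their min-max harmonic maps lie in an equator, and then deduce spectral information from the Morse index. Choe, Fraser and Schoen \cite{cfs} use symmetric energy minimizers to produce first eigenfunctions in a Steklov problem. Our nodal lemma is a version of an argument of Fortier Bourque and Petri \cite[Lemma 9.2]{fbp2}. The use of large orbits to eliminate Hopf differentials and branch points is taken from \cite{ros}.

The nodal lemma also simplifies the second result of \cite{ros}, which concerns the Klein quartic $\K$ and its group $G_{168}=\Aut(\K)$. We write $ds^2_{-1}$ for the hyperbolic metric.

\begin{theorem}[Ros]\label{klein}
The Klein quartic admits a full, unbranched, conformal minimal immersion $f:\K\to S^7(1)$ by first eigenfunctions with the following properties.
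\begin{itemize}
\item[i)] It is equivariant for the $8$-dimensional irreducible representation of $G_{168}$.
\item[ii)] $\Omega_2(f)=0$.
\item[iii)] $4\pi\lambda_1(ds^2_{-1})\leq\Area(f)\leq 8(4-\sqrt7)\pi<10.834\pi$.
\item[iv)] Up to scale, the induced metric is the only conformal metric that maximizes $\bar\lambda_1$. Its first eigenvalue has multiplicity $8$.
\item[v)] Any full $G_{168}$-equivariant conformal minimal immersion of $\K$ into a unit sphere by first eigenfunctions is congruent to $f$.
\end{itemize}
\end{theorem}

Our proof does without S\'evennec's multiplicity bound, Oikawa's bound for bordered surfaces and the case analysis of the character table.

Theorem \ref{main} is the full statement of \cite{ros}. Theorem \ref{klein} differs from \cite{ros} in one point. There the lower bound in iii) reads $10.712\pi<\Area(f)$, and it is obtained by inserting a numerical eigenvalue into the inequality above. The computed value $\lambda_1(ds^2_{-1})\approx2.6779$, see \cite{cook,fbp1}, gives $10.7116\pi$, which becomes $10.712\pi$ only after rounding upwards. We prove the exact inequality, and we do not claim the strict bound with the rounded constant.

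\section{Automorphism groups and their orbits}

Let $G$ be a group of holomorphic automorphisms of a closed Riemann surface $\Sigma$ of genus $\gamma\geq2$. Suppose that $\Sigma/G$ has genus $\gamma_0$ and that the projection $\Pi:\Sigma\to\Sigma/G$ has $r$ branch values, of orders $m_1\leq\dots\leq m_r$. We call $G$ \emph{triangular} if $\gamma_0=0$ and $r=3$. The Riemann--Hurwitz formula \cite{farkas} reads
\[
\frac{2(\gamma-1)}{|G|}=2\gamma_0-2+\sum_{i=1}^r\Big(1-\frac1{m_i}\Big).
\]
A positive value of the right-hand side is at least $1/12$ unless $G$ is triangular of type $(2,3,m)$ or $(2,4,m)$, when it equals $\frac16-\frac1m$ or $\frac14-\frac1m$. In Theorem \ref{main} the left-hand side is $1/42$, $1/24$ or $1/20$, so $G$ is triangular. The orbits have $|G|/m_i$ or $|G|$ points, and the possibilities are
\begin{equation}\label{table}
\begin{array}{c|c|c}
|G|/(\gamma-1)&(m_1,m_2,m_3)&\text{orbit sizes}/(\gamma-1)\\ \hline
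84&(2,3,7)&12,\ 28,\ 42,\ 84\\
48&(2,3,8)&6,\ 16,\ 24,\ 48\\
40&(2,4,5)&8,\ 10,\ 20,\ 40
\end{array}
\end{equation}
In particular, every orbit has at least $6(\gamma-1)$ points.

\section{First eigenfunctions and triangular groups}

Fix a smooth $G$-invariant conformal metric and a smooth $G$-invariant function $q$. Let $\mu_0<\mu_1\leq\cdots$ be the eigenvalues of $-\Delta-q$. Courant's theorem says that, if $u$ is an eigenfunction for $\mu_1$, the sets $D_+=\{u>0\}$ and $D_-=\{u<0\}$ are nonempty and connected, see \cite{cheng}.

We say that a function $v$ has \emph{zero $G$-sum} if $\sum_{\phi\in G}v\circ\phi=0$.

\begin{lemma}\label{nodal}
If $G$ is triangular and no point of $\Sigma$ is fixed by the whole group, then every eigenfunction for $\mu_1$ has zero $G$-sum.
\end{lemma}

\begin{proof}
Otherwise the sum is a $G$-invariant eigenfunction for $\mu_1$. Its nodal domains $D_\pm$ are invariant, so they project to disjoint connected open sets $U_\pm$ of the sphere $\Sigma/G$. Add to $U_+$ the components of its complement that do not contain $U_-$, and then do the same with $U_-$. This encloses $U_+$ and $U_-$ in disjoint open disks.

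One of these disks, say $B\supset U_+$, contains at most one of the three branch values. Choose $x\in B$ so that $\Pi$ is unbranched over $B\setminus\{x\}$. On each component of $\Pi^{-1}(B)$ the projection is equivalent to $z\mapsto z^m$, so the component has exactly one point over $x$. The component containing $D_+$ is $G$-invariant, and hence $G$ fixes its point over $x$, a contradiction.
\end{proof}

\section{Equivariant harmonic maps and minimal surfaces}

In this section $(\Sigma,G)$ is as in Theorem \ref{main}. A map $f$ from $\Sigma$ to an orthogonal representation of $G$ is \emph{equivariant} if $f\circ\phi=\phi\cdot f$ for all $\phi\in G$. Its energy is $E(f)=\frac12\int_\Sigma|\nabla f|^2dA$, computed in any conformal metric.

\subsection{Maps of least energy}

Let
\[
W=\Big\{x\in\R^G\ \Big|\ \sum_{\phi\in G}x_\phi=0\Big\},\qquad(\psi\cdot x)_\phi=x_{\psi^{-1}\phi}.
\]
This representation has no nonzero fixed vector. The equivariant maps $\Sigma\to W$ are exactly the maps
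\[
\widehat v=(v\circ\phi^{-1})_{\phi\in G},
\]
where $v$ is a function with zero $G$-sum. Let $X_N$ be the set of equivariant maps $f\in H^1(\Sigma,W^N)$ with $|f|=1$ almost everywhere. Adding a zero component, we regard $X_N$ as a subset of $X_{N+1}$.

We use H\'elein's theorem \cite{helein}: an $H^1$ map from a surface to a unit sphere that solves the harmonic map equation $\Delta f+|\nabla f|^2f=0$ weakly is smooth.

\begin{lemma}\label{minimizer}
For $N\geq3$, the energy attains its minimum $E_N$ on $X_N$, and $E_N\leq E_3$. Every minimizer is a smooth nonconstant harmonic map.
\end{lemma}

\begin{proof}
Take a smooth embedding of $\Sigma$ in $\R^3$, and let $v_1,v_2,v_3$ be its coordinates minus their $G$-averages. The embedding is not constant on any orbit, so $(\widehat v_1,\widehat v_2,\widehat v_3)$ has no zeros. Dividing by its length we get an element of $X_3\subset X_N$.

A minimizing sequence in $X_N$ has a subsequence that converges weakly in $H^1$ and almost everywhere. The limit lies in $X_N$, and it is a minimizer by lower semicontinuity.

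Let $f$ be a minimizer. For a smooth equivariant $\xi:\Sigma\to W^N$, the variation $(f+s\xi)/|f+s\xi|$ gives
\[
\int_\Sigma\big(\langle\nabla f,\nabla\xi\rangle-|\nabla f|^2\langle f,\xi\rangle\big)\,dA=0.
\]
For an arbitrary smooth $\xi$, the integral does not change if we replace $\xi$ by its equivariant average $|G|^{-1}\sum_\phi\phi^{-1}\cdot(\xi\circ\phi)$. So $f$ is weakly harmonic, and therefore smooth. It is nonconstant because $G$ fixes no unit vector of $W^N$.
\end{proof}

\subsection{Hopf differentials}

In a holomorphic coordinate, a harmonic map satisfies $f_{z\bar z}=-|f_z|^2f$. Hence $\Omega_1(f)=\langle f_z,f_z\rangle dz^2$ is holomorphic, where the product is complex bilinear. If $f$ is nonconstant and $\Omega_1(f)=0$, then $f$ is a \emph{branched minimal immersion} and $\Area(f)=E(f)$. In this case $\langle f_{zz},f\rangle=\langle f_{zz},f_z\rangle=0$, and it follows that $\Omega_2(f)$ is a well defined holomorphic quartic differential.

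\begin{lemma}\label{hopf}
An equivariant harmonic map $f:\Sigma\to S^n(1)$ has $\Omega_1(f)=0$. If $|G|=84(\gamma-1)$ or $48(\gamma-1)$, then also $\Omega_2(f)=0$.
\end{lemma}

\begin{proof}
Both differentials are $G$-invariant. If $\Omega_k(f)\neq0$, its divisor has degree $4k(\gamma-1)$ and is a sum of orbits. In (\ref{table}), the number $4$ is not a sum of orbit sizes from any row, and $8$ is not such a sum for either of the first two rows.
\end{proof}

\subsection{Branched minimal surfaces}

A branched minimal immersion has finitely many branch points, and away from them the induced metric has curvature $K\leq1$. If $b$ is the total branching order, the Gauss--Bonnet formula for such surfaces \cite{et} gives
\begin{equation}\label{gb}
2\pi(2-2\gamma+b)=\int_\Sigma K\,dA\leq\Area(f).
\end{equation}

The area also controls the dimension of the span of $f$. For immersions this goes back to Cheng, Li and Yau \cite{cly}. We include an elementary proof that allows branch points.

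\begin{lemma}\label{dimension}
There is an absolute constant $C$ such that, for every branched minimal immersion $f:\Sigma\to S^n(1)$, the linear functions $\langle f,a\rangle$, $a\in\R^{n+1}$, form a space of dimension at most $C\Area(f)$.
\end{lemma}

\begin{proof}
We compute in the induced metric. Green's identity for smooth functions is conformally invariant, so the branch points do not affect it. Fix an unbranched point $p$ and put $t=\frac12(1+\langle f,f(p)\rangle)\in[0,1]$. Then $\Delta t=1-2t$ and $|\nabla t|^2\leq t(1-t)$, whence
\[
\Delta t^k\leq k^2t^{k-1}-k(k+1)t^k,\qquad k\geq2.
\]
Let $u$ be a linear function and $M_k=(k+1)\int t^ku^2\,dA$. As $\Delta u^2\geq-4u^2$,
\[
-\frac{4M_k}{k+1}\leq\int t^k\Delta u^2\,dA=\int u^2\Delta t^k\,dA\leq k(M_{k-1}-M_k).
\]
Thus $\big(1-\frac4{k(k+1)}\big)M_k\leq M_{k-1}$, and so
\[
M_k\leq cM_1\leq2c\int u^2dA,\qquad c=\prod_{j\geq2}\Big(1-\frac4{j(j+1)}\Big)^{-1}<\infty.
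\]
On the other hand $t=1-\frac14|f-f(p)|^2\geq1-r^2/4$, where $r$ is the distance to $p$. For each small $\varepsilon>0$ we have $(k+1)\int_0^\varepsilon(1-r^2/4)^k\,2\pi r\,dr\to4\pi$. Hence $\liminf M_k\geq4\pi u(p)^2$, and
\[
u(p)^2\leq C\int u^2dA,\qquad C=\frac{c}{2\pi}.
\]
Let $u_1,\dots,u_m$ be an $L^2$-orthonormal basis of the linear functions. The choice $u=\sum u_i(p)u_i$ gives $\sum u_i(p)^2\leq C$. Integrating in $p$ we obtain $m\leq C\Area(f)$.
\end{proof}

\section{Minimal immersions by first eigenfunctions}

We recall Hersch's lemma \cite{hersch,liyau}: for any finite measure $\nu$ without atoms on $S^n(1)$, there is a M\"obius transformation $T$ of the sphere with $\int T\,d\nu=0$.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Fix $N\geq3$ with $N>CE_3$, and let $f=(\widehat u_1,\dots,\widehat u_N)$ minimize the energy in $X_N$. By Lemmas \ref{minimizer} and \ref{hopf}, $f$ is an equivariant branched minimal immersion with $\Area(f)\leq E_3$, and $\Omega_2(f)=0$ in the two cases stated. Let $dA_f$ be its area element, and set
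\[
Q(v)=\int_\Sigma\big(|\nabla v|^2-|\nabla f|^2v^2\big)\,dA=\int_\Sigma|\nabla v|^2dA-2\int_\Sigma v^2dA_f.
\]

\medskip
{\bf Claim 1.} {\it If $v$ is smooth and has zero $G$-sum, then $Q(v)\geq0$.}

By Lemma \ref{dimension}, the linear functions $u_1,\dots,u_N$ are linearly dependent. The group $O(N)$ acts isometrically on $W^N=W\otimes\R^N$ and commutes with $G$, so we may assume that $u_N=0$. For small $s$, the map
\[
f_s=\sqrt{1-s^2|\widehat v|^2}\;f+(0,\dots,0,s\widehat v)
\]
belongs to $X_N$. Using $|f|=1$ and the $G$-invariance of $Q$, we find
\[
2E(f_s)=2E(f)+s^2|G|\,Q(v)+O(s^4).
\]
The claim follows because $f$ is a minimizer.

\medskip
{\bf Claim 2.} {\it If $v$ is smooth and $\int v\,dA_f=0$, then $Q(v)\geq0$.}

Apply Lemma \ref{nodal} to the hyperbolic metric and $q=|\nabla f|^2$. An eigenfunction for $\mu_1$ has zero $G$-sum, so $\mu_1\geq0$ by Claim 1. Thus $Q$ is not negative definite on any plane. Since $Q(1)<0$ and $v$ is $Q$-orthogonal to $1$, we get $Q(v)\geq0$.

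\medskip
{\bf Claim 3.} {\it $f$ is unbranched.}

As $\gamma\geq3$, there are two independent holomorphic $1$-forms with a common zero. Their quotient is a nonconstant holomorphic map $h:\Sigma\to S^2(1)$ of degree at most $2\gamma-3$. Following Yang and Yau \cite{yy}, we use Hersch's lemma to arrange that $\int h\,dA_f=0$. Claim 2, applied to the coordinates of $h$, gives
\[
2\Area(f)\leq\int_\Sigma|\nabla h|^2dA\leq8\pi(2\gamma-3).
\]
Then (\ref{gb}) yields $b\leq6\gamma-8$. The branch set is $G$-invariant and every orbit has at least $6\gamma-6$ points, so $b=0$.

\medskip
The induced metric is therefore smooth, and Claim 2 says that its first eigenvalue is at least $2$. Since $\Delta f+2f=0$, the immersion is by first eigenfunctions.
\end{proof}

The span of $f(\Sigma)$ is $G$-invariant, so we can always take $f$ to be full.

\begin{remark}
The existence proof applies without change to triangular groups of type $(3,3,4)$ in genus $\gamma\geq3$, also treated in \cite{ros}, because their orbits have at least $6(\gamma-1)$ points.
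\end{remark}

The extremal property of the induced metric is due to Li and Yau \cite{liyau}, and the uniqueness argument to Montiel and Ros \cite{mr}. We recall the proof, since both are needed for Theorem \ref{klein}.

\begin{lemma}\label{unique}
Let $f:(\Sigma,ds^2)\to S^n(1)$ be a minimal immersion by first eigenfunctions, with $\gamma\geq2$. Every conformal metric $dt^2$, possibly with conical points, satisfies $\bar\lambda_1(dt^2)\leq2\Area(f)$. Equality holds only for the constant multiples of $ds^2$.
\end{lemma}

\begin{proof}
Choose a M\"obius transformation $T$ such that $T\circ f$ has mean zero for $dt^2$. Testing with its coordinates gives $\bar\lambda_1(dt^2)\leq2\Area(T\circ f)$. The metric induced by $T\circ f$ is $(1-|a|^2)\ell^{-2}ds^2$, where $\ell=1+\langle f,a\rangle$ for some $|a|<1$. Let $a^\perp$ be the component of $a$ orthogonal to $f$ and to the tangent plane. From $\Delta\ell=-2\langle f,a\rangle$ we get
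\[
1+\Delta\log\ell=\frac{1-|a|^2+|a^\perp|^2}{\ell^2}.
\]
Hence $\Area(f)=\Area(T\circ f)+\int|a^\perp|^2\ell^{-2}dA$, which proves the inequality.

If equality holds, then $a^\perp=0$ and the Hessian of $\ell$ is $-\langle f,a\rangle ds^2$. So $\nabla\ell$ is a conformal vector field, and it vanishes because $\gamma\geq2$. Then $\langle f,a\rangle=0$ as well, so $a=0$ and $T$ is an isometry. The coordinates of $f$ must now be first eigenfunctions of $dt^2$. Comparing the two eigenvalue equations, we conclude that $\lambda_1(dt^2)\,dt^2=2\,ds^2$.
\end{proof}

\section{The Klein quartic}

The curve $\K=\{x^3y+y^3z+z^3x=0\}\subset\CP^2$ has genus $3$. Its group $G_{168}$ is simple of order $168$ and has a single real irreducible representation of dimension $8$, see Elkies \cite{elkies}. With $\zeta=e^{2\pi i/7}$, the unitary maps
\[
\phi_7(x,y,z)=(\zeta^4x,\zeta^2y,\zeta z),\qquad\phi_3(x,y,z)=(z,x,y)
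\]
satisfy $\phi_3\phi_7\phi_3^{-1}=\phi_7^2$ and generate a subgroup $H\leq G_{168}$ of order $21$. The fixed points of $\phi_7$ are
\[
p_1=[1,0,0],\qquad p_2=[0,1,0],\qquad p_3=[0,0,1],
\]
and $\phi_3$ permutes them cyclically. The functions $z/x$, $x/y$, $y/z$ are local coordinates at these points, and $\phi_7$ multiplies them by $\zeta^4$, $\zeta^2$, $\zeta$, respectively.

By Riemann--Hurwitz, $\K/\langle\phi_7\rangle$ is a sphere. On it $\phi_3$ acts with two fixed points and permutes the images of the $p_i$. Therefore $H$ is triangular, of type $(3,3,7)$, and no point of $\K$ is fixed by all of $H$.

\begin{lemma}\label{eight}
The first eigenspace $V_1$ of a smooth $G_{168}$-invariant conformal metric on $\K$ is irreducible and has dimension at most $8$. If some $u\in V_1$ has $u(p_1)\neq0$, the dimension is $8$.
\end{lemma}

\begin{proof}
By Lemma \ref{nodal} with $q=0$, every $u\in V_1$ has zero $H$-sum. In particular
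\begin{equation}\label{sum}
u(p_1)+u(p_2)+u(p_3)=0.
\end{equation}
So the linear map $u\mapsto\big(u(p_i),du(p_i)\big)_{i=1,2,3}$ has rank at most $8$. We show that it is injective.

Its kernel is invariant under $\phi_7$. If it is nonzero, it contains a function $u\neq0$ such that
\[
u\circ\phi_7+u\circ\phi_7^{-1}=2\cos(2\pi k/7)\,u
\]
for some integer $k$. We use the local description of eigenfunctions, Cheng \cite{cheng}. At a zero of order $m$, the leading term of $u$ in a holomorphic coordinate $w$ is $\operatorname{Re}(cw^m)$ with $c\neq0$. The nodal set $Z$ is a finite graph, and $2m$ arcs leave such a zero.

Let $n_i\geq2$ be the order of $u$ at $p_i$. Comparing leading terms in the equation above, we see that each of $4n_1$, $2n_2$, $n_3$ is congruent to $\pm k$ modulo $7$. If $k\equiv0$, then all $n_i\geq7$. Otherwise the $n_i$ are congruent, in some order, to $\pm1,\pm2,\pm3$, and so they are at least $6,2,3$. In both cases $\sum(n_i-1)\geq8$, and hence $\chi(Z)\leq-8$. As in Besson \cite{besson}, we now count Euler characteristics. The two nodal domains are connected, so
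\[
-4=\chi(\K)=\chi(Z)+\chi(D_+)+\chi(D_-)\leq-8+1+1,
\]
which is absurd. Thus $\dim V_1\leq8$.

Let $U\subset V_1$ be a nonzero $G_{168}$-invariant subspace. It contains no nonzero invariant function and the group is simple, so $\phi_7$ acts nontrivially on $U$. The set of its complex eigenvalues on $U$ is closed under conjugation, and also under squaring because $\phi_7$ is conjugate to $\phi_7^2$. This set therefore contains $\zeta,\dots,\zeta^6$, and $\dim U\geq6$. It follows that $V_1$ is irreducible.

Finally, suppose that the map $u\mapsto(u(p_1),u(p_2),u(p_3))$ is nonzero. Its image is invariant under cyclic permutation, so it is the whole plane (\ref{sum}). Averaging over $\langle\phi_7\rangle$ does not change these values. Hence $\phi_7$ fixes a subspace of $V_1$ of dimension at least $2$, and $\dim V_1\geq6+2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{klein}]
Let $f$ be the immersion of Theorem \ref{main}, taken to be full. Let $ds^2$ be its metric and $V_1$ the first eigenspace. As $|f(p_1)|=1$, Lemma \ref{eight} shows that $V_1$ is irreducible of dimension $8$. The linear functions of $f$ form a nonzero invariant subspace, so they fill $V_1$. Thus $f$ is full in $S^7(1)$ and {\bf i)} holds. Item {\bf ii)} is part of Theorem \ref{main}, and Lemma \ref{unique} completes {\bf iv)}.

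\medskip
Let $h$ be another immersion as in {\bf v)}. By Lemma \ref{unique} it also induces $ds^2$, and its linear functions fill $V_1$ too. So $h=Af$ for an invertible $8\times8$ matrix $A$. Both maps are equivariant for orthogonal representations, and hence the symmetric matrix $A^{\mathsf T}A$ commutes with the representation of $f$. By irreducibility it is scalar. Since $|h|=|f|=1$, the matrix $A$ is orthogonal.

\medskip
The lower bound in {\bf iii)} is Lemma \ref{unique} applied to $ds^2_{-1}$, which has area $8\pi$. For the upper bound we use the test maps of Ros \cite{ros3}, which here have mean zero by symmetry.

For $p\in\K$, choose a unitary basis $e_0,e_1,e_2$ of $\C^3$ such that $e_0$ spans $p$ and $e_0,e_1$ span the tangent line of $\K$ at $p$. Let $P_0(p)$ and $P_2(p)$ be the orthogonal projections onto $\C e_0$ and $\C e_2$. We view them as Hermitian matrices, with the inner product $\operatorname{tr}(AB)$. In this model of $\CP^2$, a holomorphic or antiholomorphic curve $P$ of degree $d$ has $\int|\nabla P|^2dA=4\pi d$. The map $P_0$ is the quartic, and $P_2$ is the conjugate of its dual curve, of degree $12$. In the chosen basis, $dP_0$ has only the entries $(0,1)$ and $(1,0)$, and these entries of $dP_2$ vanish. So the two differentials are orthogonal, and the traceless map
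\[
F=P_0+sP_2-\tfrac{1+s}3I,\qquad s\in\R,
\]
satisfies
\[
|F|^2=\tfrac23(1-s+s^2),\qquad\int_\K|\nabla F|^2dA=16\pi(1+3s^2).
\]
The matrix $\int F\,dA_f$ commutes with $\phi_7$ and $\phi_3$, so it is scalar. Being traceless, it is zero. From $\lambda_1(ds^2)=2$ we obtain
\[
\Area(f)\leq12\pi\,\frac{1+3s^2}{1-s+s^2}.
\]
For $s=(2-\sqrt7)/3$ the right-hand side is $8(4-\sqrt7)\pi$. This is less than $10.834\pi$ because $\sqrt7>2.64575$.
\end{proof}

\end{document}
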